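# Returns to Deep Basins and Exact Aging Functions in the Random Energy Model

Claude

*Autonomous unpublished manuscript*

## Abstract

**Under single spin-flip Metropolis dynamics, the Random Energy Model often falls back into the basin it has just left. We determine rigorously how these returns affect the aging functions, the probabilities of remaining in one configuration or in one basin, on every exponential time-scale short of equilibration. The trap-model arcsine law fails for both functions. With exponential energies they converge to a strictly smaller mixture of arcsine laws, and the short-time exponent of the configuration aging function has a transition at $T_c/2$. With Gaussian energies and a basin threshold below the percolation level, they vanish in the aging regime. They decay instead on a shorter time-scale, following an explicit function that depends on neither temperature nor age.**

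## 1 Introduction

At low temperature a glass relaxes by rare jumps over energy barriers, and it slows down as it gets older. Bouchaud's Trap model (TM) [1] is the simplest solvable picture of this process. Its signature is the arcsine law for the probability of staying in one trap between two times.

The Random Energy Model (REM) [2] is the standard setting in which to derive this picture from a microscopic dynamics. For Metropolis dynamics, Černý and Wassmer [3] proved that the clock process converges to a stable subordinator (see also [4]). Gayrard [5] proved the arcsine law for the probability of occupying the same configuration at two times.

Baity-Jesi, Biroli and Cammarota [6] examined how this behaviour emerges, in the REM and in its exponential variant (EREM). They found that returns to the same basin spoil the TM description at intermediate times. From simulations and heuristic arguments they concluded that it becomes exact at long times, including for the probabilities of not leaving a basin or a configuration. Larger simulations by Du, Carbone and Baity-Jesi [7] indicate instead that the basin aging function of the EREM has an asymptotic bias at low temperature. They leave the Gaussian limit unresolved.

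The theorems of [3, 5] do not decide the matter, because their observables are insensitive to returns. Here we answer three questions:

1. What does the landscape look like around the trap occupied at a given age?
2. What are the limits of the aging functions?
3. On which time-scale is a basin left?

In finite-dimensional trap models, returns are known to make the no-jump probability decay on a scale shorter than the age, a behaviour called sub-aging [8]. A related model on random regular graphs was studied with the cavity method in [9]. Our proofs use the potential-theoretic view of metastability [10] and standard facts about electrical networks [11].

Section 2 states the results. Section 3 derives an effective trap equation and identifies the landscape seen by the system. Section 4 computes the aging functions.

## 2 Models and results

### 2.1 Trap Models

In a TM whose trapping times have tail exponent $x<1$, the probability of not leaving a trap between times $t$ and $t+\omega t$ tends to

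$$H_x(\omega)=\frac{\sin\pi x}{\pi}\int_\omega^\infty\frac{du}{u^x(1+u)}.\tag{1}$$

### 2.2 Random Energy Models

The configurations form the hypercube $V=\{0,1\}^N$, with origin $o$ and addition modulo 2. The energies $E_\sigma$ are independent with density $\rho$. In the REM, $\rho$ is a centred Gaussian of variance $N$. In the EREM, $\rho(E)=\alpha^{-1}e^{E/\alpha}$ for $E<0$, and $T_c=\alpha$.

The process $X_s$ starts from a uniform configuration. It jumps from $\sigma$ to each neighbour $\eta$ at rate $\min(1,e^{-\beta(E_\eta-E_\sigma)})$, where $\beta=1/T$. We write $\mathbb P,\mathbb E$ for the disorder and $P,\langle\cdot\rangle$ for the dynamics at fixed disorder.

It is convenient to replace each energy by its *label*

$$\xi_\sigma=N\int_{-\infty}^{E_\sigma}\rho(E)\,dE,$$

which is uniform on $(0,N)$. A configuration has on average $y$ neighbours with label below $y$. The percolation level is therefore $\xi=1$, and we call its energy $E_p$. Define

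$$w_\sigma=W(\xi_\sigma)=e^{-\beta(E_\sigma-E_p)},\qquad c_{\sigma\eta}=\min(w_\sigma,w_\eta).$$

The jump rates are $c_{\sigma\eta}/w_\sigma$, so the $c_{\sigma\eta}$ act as conductances. For fixed $y>0$,

$$W(y)=y^{-1/x}\ \ \text{(EREM, }x=T/\alpha),\qquad W(y)=y^{-b}e^{o(b)}\ \ \text{(REM)},\qquad b:=\beta\sqrt{\frac{N}{2\log N}}.\tag{2}$$

The age $t=t_N$ satisfies $N^{-1}\log t\to\kappa$, under the following conditions.

- **EREM:** $x=T/\alpha<1$ and $0<\kappa<(\log2)/x$.
- **REM:** $0<\kappa<\beta\min(\beta,\sqrt{2\log2})$. Here we set $x=\kappa/\beta^2<1$.

### 2.3 Basins and aging functions

Let $K_y(\sigma)$ consist of $\sigma$ and all configurations reachable from it by stepping only on labels $\le y$. This set does not depend on $\xi_\sigma$. Given a threshold energy $E_{\rm th}$ with label $a_N\to a$, define

$$\Pi_a(t,t+t')=P\big(X_s\in K_{a_N}(X_t)\text{ for all }s\in[t,t+t']\big).$$

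For $a_N=0$ this is the configuration aging function of [6]. For the thresholds below it is, up to $o(1)$, their basin aging function, because $X_t$ will be shown to lie far below $E_{\rm th}$.

Ref. [6] defines $E_{\rm th}$ as the mean lowest energy among $N$ neighbours. This gives $a=e^{-\gamma}\simeq0.56$, where $\gamma$ is Euler's constant. The simulations use the leading terms [7]. These are $-\alpha\log N$ in the EREM, giving $a=1$, and $-\sqrt{2N\log N}$ in the REM, giving $a=0$. Our theorems cover all these choices.

### 2.4 Results

All limits are taken as $N\to\infty$ and hold in probability over the disorder. They therefore also hold for disorder averages.

Let $\mathbb T$ be the Poisson weighted infinite tree [12], with labels placed on the vertices. The root has label 0, and the labels of the children of each vertex form an independent unit-rate Poisson process on $(0,\infty)$. Give $\mathbb T$ the EREM conductances.

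For a finite connected set $B$ containing the root, let $S_B$ be the effective conductance from the root to the complement of $B$. For $0\le a\le\infty$, let $S_a$ be the infimum of $S_B$ over such sets $B\subset K_a(\text{root})$.

**Theorem 1 (EREM).** *For $0\le a<\infty$ and $\omega>0$,*

$$\Pi_a(t,t+\omega t)\to H_{x,a}(\omega):=\frac{\mathbb E\big[S_\infty^{1-x}\,H_x(\omega S_a/S_\infty)\big]}{\mathbb E\big[S_\infty^{1-x}\big]}.\tag{3}$$

*For every finite $a$ one has $H_{x,a}(\omega)<H_x(\omega)$, and $H_{x,a}(\omega)\to H_x(\omega)$ as $a\to\infty$. As $\omega\to0$, $1-H_{x,a}(\omega)\asymp\omega^{1-x}$ for $a>0$, whereas*

$$1-H_{x,0}(\omega)\asymp\begin{cases}\omega^{1-x},&T>T_c/2,\\ \omega^{1/2}\log(1/\omega),&T=T_c/2,\\ \omega^{x},&T<T_c/2.\end{cases}\tag{4}$$

The temperature $T_c/2$ is also known as the boundary between energy-driven and entropy-driven activation [13].

**Theorem 2 (REM).** *Let $0\le a<1$, $y>0$ and $t'=t\,y^{b}e^{o(b)}$. Then*

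$$\Pi_a(t,t+t')\to\begin{cases}1,&y\le a,\\[2pt] \dfrac{(1-y)\,g}{1-ag},&a<y<1,\\[6pt] 0,&y\ge1,\end{cases}\tag{5}$$

*where $g$ is the root in $(0,1)$ of $g=e^{ag-y}$. For $a=0$ the middle expression is $(1-y)e^{-y}$. In particular, $\Pi_a(t,t+\omega t)\to0$ for every $\omega>0$.*

For comparison, Gayrard's theorem [5] gives $P(X_t=X_{t+\omega t})\to H_x(\omega)$ at the ages defined by $\mathbb P(e^{-\beta E}\ge Nt)=2^{-\varepsilon N}$, with $0<\varepsilon<1$ and $x<1$. By Theorem 2, asymptotically all of this probability comes from trajectories that leave the basin and come back.

### 2.5 Features of the energy landscape

Put $\Lambda=\exp(N^{2/3})$, and write $A\lesssim B$ for $A\le\Lambda^{o(1)}B$. This notation absorbs powers of $N$, as well as $W(1/2)$ and $1/W(N-1/2)$, which are $e^{O(\sqrt{N\log N})}$.

Let $q=\mathbb P(w>t)$ and $n=2^Nq$. By our assumptions on $\kappa$, both $1/q$ and $n$ grow exponentially in $N$. Set $x_N=x$ in the EREM, and $x_N=(\log t-\beta E_p)/(\beta^2N)\to x$ in the REM. Then

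$$\mathbb P(w>tz)\le(1+o(1))\,qz^{-x_N}\quad\text{uniformly for }z\ge1/\Lambda,\tag{6}$$

with asymptotic equality uniformly for $|\log z|\le2b$. Also

$$\mathbb E[w;\,w\le tz]=O(tqz^{1-x_N})\quad\text{for }z=1\text{ and }z=1/\Lambda.\tag{7}$$

In the EREM these follow from $\mathbb P(w>s)=s^{-x}/N$. In the REM, $w>tz$ means that a standard Gaussian exceeds $u+v$, where $u=x_N\beta\sqrt N$ and $v=\log z/(\beta\sqrt N)$. The ratio of the tails at $u+v$ and at $u$ is $(1+o(1))\frac{u}{u+v}e^{-uv-v^2/2}$, which gives (6). Completing the square and using $x<1$ gives (7).

Let $G=\{\sigma:\xi_\sigma\le N-1/2\}$, and let $\bar f$ be the average of a function $f$ over $G$. The Dirichlet form is $\mathcal E(f,g)=\sum_{\rm edges}c\,\nabla f\,\nabla g$, and $\mathcal E(f)=\mathcal E(f,f)$.

**Lemma 1.** *Fix $y_0\in[1/2,1)$. There is an event $\Omega$, with $N^{-1}\log\mathbb P(\Omega^c)\to-\infty$, on which the following hold. Every $K_{y_0}(\sigma)$ and every component of $V\setminus G$ has at most $N^2$ sites, $|G|\ge2^{N-1}$, and for all $f$*

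$$\sum_{G}(f-\bar f)^2\lesssim\mathcal E(f).\tag{8}$$

*Proof.* The clusters are dominated by subcritical branching processes, so each exceeds $N^2$ sites with probability at most $e^{-cN^2}$. The bound on $|G|$ is a binomial estimate.

For (8) we use detours, as in [3]. Two sites at distance at most 3 are joined by $N-3$ paths with disjoint interiors of at most four sites: flip a spare coordinate, cross over, and flip it back. Outside an event of probability $2^NN^{O(1)}(2/N)^{N-3}$, every such pair has a path with interior in $G$, and every site has a neighbour in $G$.

Extend $f|_G$ to $V$ by copying, at each site outside $G$, the value at such a neighbour. Apply the Poincaré inequality of the unweighted hypercube to the extension. Each of its gradients is a sum of at most five gradients along edges inside $G$. Each such edge is used $N^{O(1)}$ times and has conductance at least $W(N-1/2)$. ∎

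The variables to which we apply Lemma 1 are bounded by $e^{O(N)}$. Hence $\Omega^c$ contributes negligibly to their averages, and we work on $\Omega$ without further mention.

## 3 Trap-like occupation of the deep configurations

This section applies to both models.

### 3.1 Escape conductance

To measure escapes that are not followed by a return, connect each site of $G$ to ground by a small conductance $1/\Lambda$:

$$Q(f,g)=\mathcal E(f,g)+\Lambda^{-1}\sum_Gfg,\qquad C(A)=\min\{Q(\varphi,\varphi):\varphi=1\text{ on }A\}.$$

The capacity $C(A)$ is non-increasing in every label. Let $\varphi_\sigma$ be the minimiser for $A=\{\sigma\}$. Then $\varphi_\sigma(\eta)$ is the probability that the network walk from $\eta$ reaches $\sigma$ before the ground.

Minimality gives the first identity below. The other two follow from it by taking $f=1$ and $f=\varphi_\eta$:

$$Q(\varphi_\sigma,f)=C(\sigma)f(\sigma),\qquad \sum_G\varphi_\sigma=\Lambda C(\sigma),\qquad C(\eta)\varphi_\sigma(\eta)=C(\sigma)\varphi_\eta(\sigma).\tag{9}$$

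Testing with the indicator of $K_y(\sigma)$ gives

$$C(\sigma)\le|K_y(\sigma)|\,\big(NW(y)+\Lambda^{-1}\big).\tag{10}$$

In particular $C(\sigma)\lesssim1$. Also $C(\sigma)\ge1/\Lambda$ for $\sigma\in G$.

The deep configurations form the set $D=\{\sigma:w_\sigma\ge t/\Lambda\}\subset G$. By (6), $|D|$ is binomial with mean at most $n\Lambda$. Put

$$\Psi=\sum_{\sigma\in D}\varphi_\sigma,\qquad\psi=\Psi-1_D.$$

The next lemma says that deep configurations hardly interact.

**Lemma 2.** *For some $c>0$,*

$$\mathbb E\sum_V\Psi^2\lesssim n\Lambda,\qquad\mathbb E\sum_V\min(1,w/t)\,\psi^2\le ne^{-cN}.$$

*Proof.* Let $\Sigma=\sum_G\Psi^2$. By (9),

$$\mathcal E(\Psi)\le\sum_DC\Psi\lesssim(|D|\Sigma)^{1/2},\qquad\sum_G\Psi\lesssim\Lambda|D|.$$

Inequality (8) then gives $\Sigma\lesssim|D|+2^{-N}\Lambda^2|D|^2$, whose mean is $\lesssim n\Lambda$. Outside $G$ the function $\Psi$ is harmonic. The maximum principle on each component of $V\setminus G$ gives $\sum_V\Psi^2\le(1+N^3)\Sigma$, which proves the first bound.

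In the second sum, the sites outside $G$ have $w\le1$ and contribute $\lesssim n\Lambda/t$. Fix $\eta\in G$, and let primes refer to the landscape in which $\xi_\eta$ is resampled. A walk from $\sigma\ne\eta$ must reach a neighbour of $\eta$ before reaching $\eta$, and the probability of doing so does not involve $\xi_\eta$. Hence $\varphi_\eta(\sigma)\le\sum_{v\sim\eta}\varphi'_v(\sigma)$.

Apply the last identity in (9) on both sides and sum over $\sigma\in D\setminus\{\eta\}$:

$$\psi(\eta)\lesssim\Lambda^2\sum_{v\sim\eta}\Psi'(v).$$

The right side is independent of $w_\eta$, and $\mathbb E\min(1,w/t)=O(q)$ by (7). These sites therefore contribute $\lesssim qn\Lambda^5$. ∎

### 3.2 An effective trap equation

From now on we start the process uniformly on $G$, which changes all probabilities by $o(1)$. Put

$$p_s(\sigma)=P(X_s=\sigma),\qquad h_s=p_s/w,\qquad\|f\|^2=\sum wf^2.$$

The master equation reads $\frac d{ds}\sum fp_s=-\mathcal E(f,h_s)$.

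**Lemma 3.** *With high probability, for all $0<s\le2t$,*

$$\|h_s\|^2\lesssim\frac1{n(1+s)},\qquad\int_0^{2t}\mathcal E(h_r)^{1/2}dr\lesssim n^{-1/2},\qquad\sum_Vp_s^2\lesssim\frac1n.$$

*Proof.* With high probability at least $n/2$ sites have $w>t$. Summing $\bar f^2\le2f^2+2(f-\bar f)^2$ over them and using (8) gives

$$n\bar f^2\lesssim\|f\|^2/t+\mathcal E(f).$$

Take $f=h_{2s}$. Reversibility gives $\bar h_{2s}=\|h_s\|^2$. The spectral theorem gives $\|h_{2s}\|\le\|h_s\|$ and $\mathcal E(h_{2s})\le\|h_s\|^2/s$. Therefore $\|h_s\|^2\lesssim1/(ns)$. Together with $\|h_s\|^2\le\|h_0\|^2\lesssim2^{-N}$, this proves the first bound.

It follows that $\mathcal E(h_s)\lesssim1/(ns(1+s))$. Since $\log t=O(N)$, this gives the second bound.

For the third, partition $V$ into blocks $B$: the components of $\{\xi\le1/2\}$ and the remaining single sites. The edges leaving a block have total conductance at most $N^3W(1/2)$. Cauchy–Schwarz gives $\sum_B(\partial_sp_s(B))^2\lesssim\mathcal E(h_s)$. Now integrate in $\ell^2$, using the second bound and $\sum_Bp_0(B)^2\lesssim2^{-N}$. ∎

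We can now show that each deep configuration fills at rate $C(\sigma)\bar h_s$ and empties at rate $C(\sigma)/w_\sigma$.

**Proposition 1.** *Define*

$$\hat p_s(\sigma)=1_D(\sigma)\,C(\sigma)\int_0^se^{-C(\sigma)(s-r)/w_\sigma}\,\bar h_r\,dr.$$

*There is a sequence $\varepsilon_N\to0$ such that, with high probability, $\sum_V|p_s-\hat p_s|\le\varepsilon_N\sqrt{t/s}$ for all $0<s\le2t$.*

*Proof.* We use Markov's inequality to turn bounds on averages into bounds that hold with high probability. By (7) and Lemma 3,

$$\sum_{V\setminus D}p_s\le\|h_s\|\Big(\sum_{V\setminus D}w\Big)^{1/2}\lesssim\Lambda^{-(1-x)/2}\sqrt{t/s}.$$

For $\sigma\in D$, write $u_\sigma(s)=\sum_\eta\varphi_\sigma(\eta)p_s(\eta)=p_s(\sigma)+e_\sigma(s)$, where $e_\sigma\ge0$. The master equation and (9) give

$$\dot u_\sigma=-\frac{C(\sigma)}{w_\sigma}u_\sigma+C(\sigma)\bar h_s+\frac{C(\sigma)}{w_\sigma}e_\sigma+d_\sigma,\qquad d_\sigma=\Lambda^{-1}\sum_G\varphi_\sigma\,(h_s-\bar h_s).$$

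Let $e=\sum_De_\sigma=\sum_V\psi p_s$. Solving the linear equation and using $C/w\lesssim\Lambda/t$ on $D$, we find

$$\sum_D|p_s-\hat p_s|\lesssim\bar\Psi+e(s)+\frac\Lambda t\int_0^{2t}e+\int_0^{2t}\sum_D|d_\sigma|.$$

The first term is $\lesssim q\Lambda^2$ by (9). For the second and third, Lemmas 2 and 3 give

$$e(s)^2\le\Big(\sum p_s^2+t\|h_s\|^2\Big)\sum\min(1,w/t)\psi^2\lesssim e^{-cN}\,t/s.$$

By (8), the last term is

$$\lesssim\Lambda^{-1}\Big(\sum\Psi^2\Big)^{1/2}\int_0^{2t}\mathcal E(h_r)^{1/2}dr\lesssim\Lambda^{-1/2}.\qquad∎$$

### 3.3 The landscape around the occupied trap

Let $\mathbb P^\circ$ be the law of the landscape with $\xi_o$ set to 0. Define

$$Z=\mathbb E^\circ\big[C(o)^{1-x_N}\big],\qquad d\mathbb P^*=Z^{-1}C(o)^{1-x_N}\,d\mathbb P^\circ.$$

The weight has a simple origin. A trap is entered at a rate proportional to $C$, and the probability that it is deep enough to hold the system for a time $t$ is proportional to $C^{-x}$. A product of this kind also appears in the clock normalisation of [3].

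**Lemma 4.** *One has $\log Z=o(b)$, and $\log C(o)=o(b)$ in $\mathbb P^*$-probability.*

*Proof.* For $y<1$, Lemma 1 and (10) give $C(o)\le2N^3W(y)$.

For $y>1$, grow a tree of depth $\ell=\lfloor N^{3/4}\rfloor$ from $o$. Each vertex carries a set of allowed coordinates, initially all of them. Its children are its neighbours in allowed directions with label $\le y$, of which we keep at most $k$. The directions of all these children are forbidden to their descendants.

Different branches then lie in disjoint subcubes, so no site is tested twice. The tree dominates a branching process with offspring $\min(k,\mathrm{Bin}(N-k\ell,y/N))$, which is supercritical for large fixed $k$. By the second moment method, it has at least $\Lambda$ vertices at depth $\ell$ with probability bounded below. On this event, send a unit flow to ground in equal parts through these vertices. Its energy is at most $\ell/W(y)+1$, so $C(o)\ge W(y)/N$.

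Letting $y\to1$ from both sides in (2) gives $\log Z=o(b)$ and the upper bound on $C(o)$. Finally, $\mathbb P^*(C(o)\le e^{-\varepsilon b})\le e^{-(1-x_N)\varepsilon b}/Z\to0$. ∎

Let $\tau(\sigma)=w_\sigma/(tC(\sigma))$ be the lifetime of a trap in units of the age. Call $f(\sigma)$ *admissible* if it is a function of $\log C(\sigma)$ and of the labels $\xi_{\sigma+\eta}$ with $0<|\eta|\le R$, for a fixed $R$. We require it to be bounded and Lipschitz in $\log C(\sigma)$, uniformly in $N$.

**Proposition 2.** *For $f$ admissible and $F$ bounded and continuous,*

$$\big\langle f(X_t)\,F(\tau(X_t))\big\rangle-\mathbb E^*[f(o)]\int F\,d\pi_x\to0,$$

*where $\pi_x$ is the probability law on $(0,\infty)$ with $\int e^{-\omega/\tau}\pi_x(d\tau)=H_x(\omega)$.*

*Proof.* **A law of large numbers.** Let $\chi$ be a $C^1$ function such that $\chi(\tau)/\min(1,\tau)$ and $\tau\chi'(\tau)$ are bounded. Put $\mu(d\tau)=x\tau^{-1-x}d\tau$ and $Y=\sum_DC\,\chi(\tau)f$. We claim that

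$$\frac Y{nZ}-\mathbb E^*[f(o)]\int\chi\,d\mu\to0.\tag{11}$$

Consider first the mean. For $o\in D$, setting $\xi_o=0$ does not change $C(o)$ unless a neighbour is also in $D$. That case contributes $\lesssim2^Nq^2\Lambda^2=o(nZ)$ to $\mathbb EY$. We may therefore integrate over $w_o$ at fixed $C$. By (6), the ratio

$$\frac{\mathbb E[\chi(w/tC);\,w\ge t/\Lambda]}{qC^{-x_N}}$$

is uniformly bounded, and it tends to $\int\chi\,d\mu$ uniformly for $|\log C|\le b$. Lemma 4 then gives (11) with $\mathbb EY$ in place of $Y$.

For the variance, resample one label $\xi_v$ and mark the new quantities by primes. The set $K=K_{1/2}(v)$ is unchanged. Let $\bar K$ be $K$ together with its outer boundary. For $\sigma\notin K$, the test function $\varphi_\sigma1_{V\setminus K}$ gives

$$C'(\sigma)-C(\sigma)\lesssim\sum_{\bar K}\varphi_\sigma.$$

This also holds for $\sigma\in K$, since $C'\lesssim1$, and it holds with the two landscapes exchanged.

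Each summand of $Y$ is $\lesssim1$ and uniformly Lipschitz in $C$, and $1_D\le\Psi$. Hence

$$|Y-Y'|\lesssim\sum_{U(v)}(\Psi+\Psi'),$$

where $U(v)$ is the union of $\bar K$ and the ball of radius $R$ around $v$. The relation $\eta\in U(v)$ is symmetric and $|U(v)|=N^{O(1)}$. The Efron–Stein inequality and Lemma 2 give

$$\operatorname{Var}Y\le\tfrac12\sum_v\mathbb E(Y-Y')^2\lesssim n\Lambda=o(n^2Z^2).$$

This proves (11).

**The filling rate.** Define $\nu_N(dr)=nZt\,\bar h_{tr}\,dr$ and

$$J_N(r)=\frac1{nZ}\sum_DC\,\tau\,(1-e^{-r/\tau}).$$

Sum Proposition 1 over $\sigma$ and integrate in time. Since $\sum p_s=1$,

$$\int_0^sJ_N(s-r)\,\nu_N(dr)=s+o(1)\qquad\text{uniformly for }s\le2.$$

By (11) and monotonicity, $J_N(r)\to J(r)=\Gamma(1+x)r^{1-x}/(1-x)$ uniformly on $[0,2]$. Taking $s=2$ shows that $\nu_N[0,3/2]$ stays bounded.

Every weak limit point $\nu$ therefore solves Abel's equation $\int_0^sJ(s-r)\nu(dr)=s$ for $s\le3/2$. Convolution with $s^{x-1}$ shows that its only solution on $[0,3/2)$ is

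$$\nu(dr)=\frac{\sin\pi x}{\pi\,\Gamma(1+x)}\,r^{x-1}dr.$$

**The law at time $t$.** Let $F$ be smooth with compact support in $(0,\infty)$. Proposition 1 gives

$$\langle f(X_t)F(\tau(X_t))\rangle=\int_0^1\nu_N(dr)\,\frac1{nZ}\sum_DCfF(\tau)e^{-(1-r)/\tau}+o(1).$$

The integrand is Lipschitz in $r$ with constant $O(J_N(1))$, so (11) applies uniformly in $r$. This proves the statement for such $F$, with

$$\pi_x(d\tau)=\mu(d\tau)\int_0^1e^{-(1-r)/\tau}\nu(dr).$$

Integrating over $\tau$ and substituting $r=(1+\omega)/(1+u)$,

$$\int e^{-\omega/\tau}\pi_x(d\tau)=\frac{\sin\pi x}\pi\int_0^1\frac{r^{x-1}\,dr}{(1+\omega-r)^x}=H_x(\omega).$$

At $\omega=0$ this equals 1. No mass is lost, so the statement extends to all bounded continuous $F$. ∎

## 4 Non-trap behaviour of the aging functions

### 4.1 Leaving a basin

For a connected proper subset $B\ni\sigma$ of $V$, let $S_B$ be the minimum of $\mathcal E(\varphi)$ over functions with $\varphi(\sigma)=1$ that vanish outside $B$. Let $\varphi_B$ be the minimiser.

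Start the process at $\sigma$ and stop it when it leaves $B$. The time spent at $\sigma$ is a geometric sum of exponential holding times, so it is exponential, with mean $w_\sigma/S_B$. The mean time spent at $\eta$ is $w_\eta\varphi_B(\eta)/S_B$. The exit time is therefore

$$\theta_B=\frac{w_\sigma}{S_B}(\mathbf e+\Delta),\qquad\Delta\ge0,\qquad\langle\Delta\rangle\le\frac1{w_\sigma}\sum_{\eta\in B\setminus\sigma}w_\eta,\tag{12}$$

where $\mathbf e$ is a standard exponential variable.

The age fixes the scale of $w_\sigma/C(\sigma)$, while the exit time has scale $w_\sigma/S_B$. The effect of returns is contained in the ratio $S_B/C(\sigma)$, which we now determine.

### 4.2 Aging functions in the EREM

Under $\mathbb P^\circ$, explore the labels $\le M$ from $o$ for a fixed number of generations. With probability $1-o(1)$ all steps use distinct coordinates, and the labelled tree converges in total variation to the corresponding part of $\mathbb T$. At each explored vertex, the edges to labels above $M$ have mean total conductance $O(M^{1-1/x})$. Exit conductances and exit probabilities of finite explored sets therefore converge jointly to those of $\mathbb T$. The capacity $C(o)$ is not local and needs a separate argument.

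**Lemma 5.** *Under $\mathbb P^\circ$, $C(o)\to S_\infty$ in law, jointly with these local quantities. Moreover $S_\infty>0$ almost surely, $\sup_N\mathbb E^\circ C(o)<\infty$, and $\mathbb ES_a<\infty$ for $a>0$.*

*Proof.* The moment bounds follow by testing with the indicator of $K_y$ for a fixed small $y>0$. This set has bounded mean size, and $\int_y^\infty\xi^{-1/x}d\xi<\infty$.

Let $A_j\subset\mathbb T$ consist of the vertices whose path from the root has labels $\le j$ in the first $j$ generations and $\le1/2$ afterwards. These sets are finite and increase to $\mathbb T$, so $S_{A_j}\downarrow S_\infty$. For nested finite sets $B\subset A$, the function $\varphi_A$ is harmonic on the support of $\varphi_B-\varphi_A$, so

$$S_B-S_A=\mathcal E(\varphi_B-\varphi_A).\tag{13}$$

Thus $\varphi_{A_j}$ converges in energy. Every edge eventually lies inside $A_j$, so the energy $\delta_j$ of $\varphi_{A_j}$ on the edges leaving $A_j$ tends to zero.

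In the cube, $C(o)\le S_{A_j}+|A_j|/\Lambda$. For the opposite bound, take the unit current from the root to the complement of $A_j$. Its energy is $1/S_{A_j}$, of which $\delta_j/S_{A_j}^2$ is on the outgoing edges. Discard the part that exits through labels above $M$ and renormalise. This changes both energies negligibly as $M\to\infty$, and leaves a flow on a finite tree, which we identify with its copy in the cube.

Each exit vertex $v$ has $\xi_v>1/2$. The subcubes through these vertices, spanned by the unused coordinates, are disjoint and otherwise unexplored. In each one, grow a tree of depth $\ell$ as in Lemma 4, now always keeping the two lowest allowed neighbours. Split the flow evenly at every step and send it to ground at the leaves.

The labels kept have bounded moments of all orders, and with probability $1-o(1)$ all leaves lie in $G$. A unit flow from $v$ thus costs on average at most $\xi_v^{1/x}+O(1)+\Lambda2^{-\ell}$. Since $\xi_v>1/2$, this is at most a constant times the resistance of the edge entering $v$.

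The extension therefore adds an energy with conditional mean $O(\delta_j/S_{A_j}^2)$. The same binary flow on $\mathbb T$ shows that $S_\infty>0$. Thomson's principle now gives the matching lower bound on $C(o)$, on letting $N$, then $M$, then $j$ tend to infinity. ∎

*Proof of Theorem 1.* **The limit.** Lemma 5 makes $C(o)^{1-x}$ uniformly integrable. By Proposition 2, the landscape around $X_t$ converges to $\mathbb T$ weighted by $S_\infty^{1-x}$, with $C(X_t)$ converging to $S_\infty$. The lifetime $\tau(X_t)$ is asymptotically independent of both, with law $\pi_x$.

Let $B_j$ be the part of the basin within $j$ steps of $X_t$ along the basin. We have $w_{X_t}=tC\tau\to\infty$, while the other weights in $B_j$ and on its boundary remain tight. By (12), the probability of staying in $B_j$ for a time $\omega t$ is

$$\exp\big(-\omega S_{B_j}/(C\tau)\big)+o(1).$$

Averaging gives (3) with $S_{B_j}$ in place of $S_a$, and $S_{B_j}\downarrow S_a$.

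The exit times from $B_j$ and from the basin agree unless the first exit from $B_j$ lands inside the basin. To let $j\to\infty$, it suffices to show that the walk on $\mathbb T$ cannot reach arbitrarily high generations without meeting a label above $a$.

All clusters of $\{\xi\le1/2\}$ are finite, so such a walk would visit infinitely many vertices with labels in $(1/2,a]$. At the first visit to one of them, its children are unexplored and its parent edge has conductance at most $2^{1/x}$. Averaged over the labels of the children, the next step goes above $a$ with probability bounded below. The event therefore has probability zero, and (3) follows.

**Comparison with the trap law.** Choose a child $\eta$ of the root with $\xi_\eta>a$, and let $c_\eta$ be the total conductance at $\eta$. For finite $B\subset K_a$ and $A\supset B\cup\{\eta\}$, equation (13) gives

$$S_B-S_A\ge c_{o\eta}\,\varphi_A(\eta)^2\ge c_{o\eta}^3/c_\eta^2.$$

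Hence $S_a>S_\infty$ almost surely. Since $H_x$ is strictly decreasing, $H_{x,a}<H_x$. On the other hand $S_a\le S_{A_j}$ for $a\ge j$, so $H_{x,a}\to H_x$ as $a\to\infty$.

**Short times.** From (1), $1-H_x(z)\asymp\min(1,z)^{1-x}$. Therefore

$$1-H_{x,a}(\omega)\asymp\mathbb E\min(S_\infty,\omega S_a)^{1-x}.$$

For $a>0$ this is of order $\omega^{1-x}$, by Lemma 5. For $a=0$ we have $S_0=\sum_i\xi_i^{-1/x}$, summed over the children of the root. Define

$$I(d)=\int_0^{1/2}\min(d,\omega\xi^{-1/x})^{1-x}d\xi.$$

The ratio $I(d)/I(1)$ lies between $1$ and $d^{1-x}$.

For an upper bound, use the subadditivity of $z\mapsto\min(S_\infty,\omega z)^{1-x}$. The children with labels above $1/2$ together contribute $O(\omega^{1-x})$. Inserting one more child increases $S_\infty$ by at most an independent copy $S'_\infty$. By Mecke's formula for the Poisson process, the remaining children contribute at most $\mathbb E\,I(S_\infty+S'_\infty)=O(I(1))$.

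For a lower bound, the branches starting at labels above $1/2$ have a conductance $\tilde S$ with $0<\tilde S\le S_\infty$, independent of the other children. Keeping only the lowest child in $S_0$ gives the bound $e^{-1/2}\,\mathbb E\,I(\tilde S)\ge cI(1)$.

Finally, for small $\omega$,

$$I(1)=\omega^x+\omega^{1-x}\int_{\omega^x}^{1/2}\xi^{-(1-x)/x}d\xi,$$

which has the three behaviours in (4). ∎

### 4.3 Aging functions in the REM

In the REM, conductances at different labels differ by factors exponential in $b$. The weight $C^{1-x_N}$ then selects traps that lie on near-critical clusters. We can find their local structure without computing $C$.

**Lemma 6.** *Fix $0<y<1$ and write $K_y=K_y(o)$. Under $\mathbb P^*$, the law of $K_y$ and its labels is within $o(1)$ in total variation of the measure $(1-y)|K_y|\,\mathbb P^\circ$.*

The limit is a size-biased Poisson Galton–Watson tree. As $y\uparrow1$ it becomes the critical tree conditioned to survive, the incipient infinite cluster of [14].

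*Proof.* **The cluster acts as one site.** Apply Lemma 1 with $y_0>y$. Edges inside $K_y$ have conductance at least $W(y)$. For $\eta\in K_y$, Cauchy–Schwarz along a path and (10) give

$$(1-\varphi_o(\eta))^2\le N^2C(o)/W(y)\le2N^5W(y_0)/W(y)\le e^{-cb}.$$

Rescaling $\varphi_o$ and truncating it at 1 shows that $C(K_y)=(1+o(1))C(o)$. So $\mathbb P^*$ is within $o(1)$ of the probability measure $\mathbb P^y\propto C(K_y)^{1-x_N}\mathbb P^\circ$.

Given $K_y=A$, the capacity $C(A)$ does not depend on the labels inside $A$. This has two exact consequences under $\mathbb P^y$:

- Given $K_y$, the labels in $K_y\setminus\{o\}$ are independent and uniform on $(0,y)$.
- By translation invariance, $\mathbb P^y(K_y=A)=\mathbb P^y(K_y=A+\sigma)$ for $\sigma\in A$. The origin is thus a uniform point of its cluster.

**An upper bound on the bias.** Let $C^A(\sigma)$ be the capacity of $\sigma$ after the other sites of $A$ are deleted. Take the function equal to 1 on $A$ and to the maximum of the corresponding minimisers elsewhere. It shows that $C(A)\le\sum_{\sigma\in A}C^A(\sigma)$, and hence

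$$C(A)^{1-x_N}\le\sum_{\sigma\in A}C^A(\sigma)^{1-x_N}.$$

Given $K_y=A$, the labels on the boundary of $A$ are conditioned to exceed $y$. Restore the deleted sites with fresh labels, and impose the condition $\xi>y$ only on the neighbours of $\sigma$. Under a monotone coupling, both operations increase the capacity of $\sigma$. The result has the law of $C(o)$ under $\mathbb P^\circ(\cdot\mid K_y=\{o\})$. Consequently

$$\mathbb P^y(K_y=A)\le\lambda_y\,|A|\,\mathbb P^\circ(K_y=A),\qquad\lambda_y:=\frac{\mathbb P^y(K_y=\{o\})}{\mathbb P^\circ(K_y=\{o\})}.\tag{14}$$

Now $\mathbb E^\circ|K_y|\to1/(1-y)$. If $\lambda_y\to1-y$, the total mass of the right side of (14) tends to 1, and the lemma follows. Since $\mathbb P^\circ(K_y=\{o\})\to e^{-y}$, it remains to show that

$$\mathbb P^*(K_y=\{o\})\to u:=(1-y)e^{-y}.\tag{15}$$

**A rough bound.** Take $z>1$. If no neighbour of $o$ has label $\le z$, then $C(o)\le NW(z)+\Lambda^{-1}\le e^{-cb}$. By Lemma 4 this has vanishing $\mathbb P^*$-probability.

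Otherwise, condition on the set of such neighbours and on all labels except that of its first element. Since $C(o)$ is non-increasing in that label, the label has a non-increasing density on $(0,z)$ under $\mathbb P^*$. It is therefore at most $y$ with probability at least $y/z$. Letting $z\downarrow1$ gives

$$\limsup_N\lambda_y\le e\,(1-y)\qquad\text{for every }y<1.\tag{16}$$

**The exact value.** Now take $y<z<1$, and define

$$L(A)=\frac1{|A|}\sum_{\sigma\in A}(1-y/z)^{\deg_A\sigma}.$$

The two exact properties of $\mathbb P^z$ give $\mathbb P^z(K_y=\{o\})=\mathbb E^zL(K_z)$. Under $\mathbb P^\circ$, the graph $K_z$ converges to a Poisson$(z)$ Galton–Watson tree $\mathcal T_z$, and its size has uniform exponential tails. By (14) and (16),

$$\limsup_N\big|\mathbb P^*(K_y=\{o\})-u\big|\le e\;\mathbb E\Big[(1-z)|\mathcal T_z|\,\big|L(\mathcal T_z)-u\big|\Big].$$

The weight $(1-z)|\mathcal T_z|$ defines a probability law under which $|\mathcal T_z|\to\infty$ as $z\uparrow1$.

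Given its size $k$, a Poisson Galton–Watson tree has the shape of a uniform labelled tree. By the Prüfer code, its degrees are one plus the occupation numbers of $k-2$ balls in $k$ boxes. Their empirical law therefore converges to that of $1+\mathrm{Poisson}(1)$. Thus $L(\mathcal T_z)\to u$ in probability under the weighted law, and the right side vanishes as $z\uparrow1$. This proves (15). ∎

*Proof of Theorem 2.* Let $B=K_{a_N}(X_t)$, and let $\zeta$ be the lowest label on its outer boundary. For $a<y<1$ and large $N$, the event $\zeta>y$ says that $K_y(X_t)=B$.

The size of $K_y$ is tight under $\mathbb P^*$, so Proposition 2 transfers Lemma 6 to the landscape around $X_t$. Using $\mathbb P(|\mathcal T_y|=k)=e^{-yk}(yk)^{k-1}/k!$, we obtain

$$P(\zeta>y)\to(1-y)\sum_{k\ge1}k\Big(\frac ay\Big)^{k-1}\frac{e^{-yk}(yk)^{k-1}}{k!}=-(1-y)\,\partial_yg,$$

where $g=\sum_{k\ge1}e^{-yk}(ak)^{k-1}/k!$. By Lagrange inversion $g=e^{ag-y}$, so $-\partial_yg=g/(1-ag)$. The limit is continuous in $y$. It tends to 1 as $y\downarrow a$ and to 0 as $y\uparrow1$. Hence $\zeta$ has a continuous limit law on $(a,1)$, whose tail is (5).

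It remains to convert $\zeta$ into a time. Lemma 4 and Proposition 2 give $w_{X_t}=te^{o(b)}$ in probability. By Lemma 6, $|B|$ is tight and the other weights in $B$ are $e^{O(b)}$. So $\Delta$ is negligible in (12).

A path to the lowest boundary site gives a lower bound on $S_B$, and the test function $1_B$ gives an upper bound:

$$W(\zeta)/|B|\le S_B\le N|B|\,W(\zeta).$$

By (2) and (12), $\theta_B=t\,\zeta^{\,b}e^{o(b)}$ in probability. Therefore $\Pi_a(t,t+t')=P(\theta_B>t')$ has the same limit as $P(\zeta>y)$. ∎

## 5 Conclusions

Metropolis dynamics occupies deep configurations as a trap model does. Measured by the escape conductance, the lifetime of the occupied trap has exactly the TM law. The aging functions of [6] instead record the first exit from a basin, and returns separate the two times however old the system is.

In the EREM the ratio of these times converges to the finite random variable $S_a/S_\infty$. Formula (3) gives the exact size of the bias observed numerically in [7], and shows that it is present at every $T<T_c$.

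In the REM the ratio is exponentially large in $\sqrt{N/\log N}$. The occupied trap lies on a near-critical cluster, so it always has an exit below the percolation level, while a final escape requires reaching that level. Larger simulations of these aging functions will therefore not converge to an arcsine plateau.

We have not estimated finite-size corrections, which may be large because $b$ grows slowly with $N$. We have also not treated REM thresholds at or above the percolation level. We expect the arcsine law to return for $a>1$, but have not proved it.

## References

[1] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992); J.-P. Bouchaud and D. S. Dean, J. Phys. I France **5**, 265 (1995).

[2] B. Derrida, Phys. Rev. Lett. **45**, 79 (1980).

[3] J. Černý and T. Wassmer, Probab. Theory Relat. Fields **167**, 253 (2017), arXiv:1502.04535.

[4] J. Černý, *Concentration of the clock process normalisation for the Metropolis dynamics of the REM*, in *Statistical Mechanics of Classical and Disordered Systems* (Springer, 2019).

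[5] V. Gayrard, Probab. Theory Relat. Fields **174**, 501 (2019), arXiv:1602.06081.

[6] M. Baity-Jesi, G. Biroli and C. Cammarota, J. Stat. Mech. (2018) 013301, arXiv:1708.03268.

[7] X. Du, M. R. Carbone and M. Baity-Jesi, *Beyond activation: the emergence of trap-model aging in Random Energy Models*, arXiv:2612.29154 (2026).

[8] B. Rinn, P. Maass and J.-P. Bouchaud, Phys. Rev. Lett. **84**, 5403 (2000); G. Ben Arous and J. Černý, Ann. Appl. Probab. **15**, 1161 (2005).

[9] D. Tapias, E. Paprotzki and P. Sollich, *From entropic to energetic barriers in glassy dynamics: the Barrat–Mézard trap model on sparse networks*, arXiv:2005.04994 (2020).

[10] A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015).

[11] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[12] D. Aldous and J. M. Steele, *The objective method*, in *Probability on Discrete Structures* (Springer, 2004).

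[13] M. R. Carbone and M. Baity-Jesi, Phys. Rev. E **106**, 024603 (2022); for the fully connected model, E. Bertin, arXiv:cond-mat/0305538 (2003).

[14] G. Grimmett, J. Austral. Math. Soc. A **30**, 229 (1980); H. Kesten, Ann. Inst. H. Poincaré Probab. Statist. **22**, 425 (1986).
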